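\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Smoothness threshold for the slab transport operator]{Large time behaviour of the linear Boltzmann equation in a slab: the exact smoothness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transport operator for a slab whose collision kernel belongs, near the grazing direction, to the Denjoy--Carleman class with a regular weight $M_n=m_1\cdots m_n$. All such operators have finitely many growing modes if and only if $\sum m_n^{-1/3}=\infty$; in the Gevrey scale this means order at most $3$. Under this condition the remainder in the asymptotics of the evolution is polynomially bounded, with no assumption on the rank or sign of the kernel. In the dissipative case its norm has exact order $t^p\ln^q t$. For polynomial kernels we construct spectral singularities of arbitrarily high order at any prescribed points, so $p$ has no universal bound.
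\end{abstract}

\maketitle

\section{Introduction}

We consider the one-speed linear Boltzmann equation in slab geometry, with the constant absorption removed:
\begin{equation}\label{tr}
\partial_t u=-\mu\,\partial_x u+c(x)\int_{-1}^1K(\mu,\mu')\,u(x,\mu')\,d\mu',\qquad x\in\R,\quad \mu\in\Omega=[-1,1].
\end{equation}
Here $c\in L^\infty(\R)$ has compact support and $K\in L^2(\Omega^2)$; both may be complex. The right-hand side defines an operator $A$ in $H=L^2(\R\times\Omega)$. We speak of the \emph{dissipative case} when $c\ge0$, $K\ge0$ as an operator, and $cK\neq0$. The operator $iA$ is then dissipative.

There are two basic questions. The first is whether $A$ has only finitely many eigenvalues with $\Re\lambda>0$. If so, and $\Pi$ is the sum of their Riesz projections, the second is how fast the remainder
\[
Z_t=e^{tA}-e^{tA}\Pi
\]
can grow.

For isotropic scattering, $K\equiv1/2$, finiteness goes back to Lehner and Wing \cite{LW,JLh}. The functional model was applied to the transport operator by Kuperin, Naboko and Romanov \cite{KNR} and by Stepin \cite{St}. The most general result known to us is that of Romanov \cite{R}. He treats the dissipative case with a polynomial kernel having the constant function as an eigenfunction. He proves that there are finitely many eigenvalues and spectral singularities, that the essential spectrum is absolutely continuous (a.c.), and that $\|Z_t\|=O(t^n)$ for some $n$. For isotropic scattering he obtains $n=1$. His proof uses convergent expansions in $\lambda$ and $\ln\lambda$, which are not available for general kernels.

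We find the exact smoothness needed for these conclusions. A \emph{regular weight} is a sequence $M_0=1$, $M_n=m_1\cdots m_n$, with $m_n/n^2\ge1$ nondecreasing. Write $K\in\cK_M$ if, for some $\delta\in(0,1)$ and $C_0$,
\begin{equation}\label{class}
\|\partial_\mu^j\partial_{\mu'}^kK\|_{L^2(\Omega_j\times\Omega_k)}\le C_0^{\,j+k+1}M_{j+k},\qquad j,k\ge0,
\end{equation}
where $\Omega_0=\Omega$ and $\Omega_j=(-\delta,\delta)$ for $j\ge1$. Smoothness in each variable is thus required only near the grazing direction $\mu=0$. The following statement summarizes Theorems \ref{T1} and \ref{T2}.

\medskip

\textbf{Theorem.} {\it Let $M$ be a regular weight.

$\mathrm{(i)}$ Suppose that
\begin{equation}\label{C}
\sum_{n\ge1}m_n^{-1/3}=\infty
\end{equation}
and $K\in\cK_M$. Then $A$ has finitely many eigenvalues with $\Re\lambda>0$, and $\|Z_t\|=O(t^n)$ for some $n$. In the dissipative case the essential spectrum is a.c., there are finitely many spectral singularities, all of finite order, and $\|Z_t\|\asymp t^p\ln^qt$ for some integers $p,q$.

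$\mathrm{(ii)}$ If \eqref{C} fails, there is a positive symmetric kernel of rank one in $\cK_M$, as close to $1/2$ as we please in the uniform norm, for which a homogeneous slab has infinitely many positive eigenvalues.}

\medskip

\textbf{Corollary.} {\it Finiteness holds for all kernels of Gevrey order $s$ if and only if $s\le3$. For $m_n=n^3\ln^a(n+2)$, $a\ge0$, it holds if and only if $a\le3$.}

\medskip

Part (i) covers all analytic kernels. An example is the Henyey--Greenstein kernel $\sum(l+\frac12)g^lP_l(\mu)P_l(\mu')$, $0<|g|<1$, where $P_l$ are the Legendre polynomials. It has infinite rank and is indefinite for $g<0$.

Our second result (Theorem \ref{T3}) concerns the class of \cite{R} itself. It confirms the expectation stated in \cite[Remark 3]{R} that nonzero spectral singularities exist. It also shows that the isotropic bound $O(t)$ has no anisotropic counterpart.

\medskip

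\textbf{Proposition.} {\it For any finite set on the imaginary axis and any $p$ there are a homogeneous slab and a pointwise positive polynomial kernel with $K\ge0$, $K1=1$, for which every point of the set is a spectral singularity of order at least $p$.}

\medskip

The use of quasianalyticity to prove finiteness of a nonselfadjoint spectrum is due to Pavlov \cite{Pav66}, who found the critical decay $e^{-\eps\sqrt{|x|}}$ for Schr\"odinger operators; see also \cite{BFV}. The exponent $1/3$ has the following origin. One derivative of the kernel in $\mu$ gives two derivatives of the bordered resolvent in $\sqrt\lambda$. This variable ranges over a sector of opening $\pi/2$, where the uniqueness theorem of Rodr\'{\i}guez-Salinas \cite{Sal} (see also \cite{JSS}) leads to \eqref{C}. Lemma \ref{uniq} is a local variant of that theorem. The main work in (i) is to pass through a determinant containing logarithmic terms without loss in the class. For (ii) we make the bordered resolvent on odd functions independent of $\lambda$ up to an exponentially small error, and then force the error to oscillate.

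Section 2 contains the function theory. Sections 3, 4 and 5 contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}.

\subsection{Notation and Preliminaries}

The letter $C$ denotes constants independent of $n,k,\lambda,t$, and $\asymp$ denotes a two-sided estimate. Put $U_\rho=\{\Re\lambda>0,\ |\lambda|<\rho\}$. A function is \emph{flat} at $0$ if it is $O(|\lambda|^n)$ for every $n$.

We write $\vt=\lambda\,d/d\lambda$, and likewise in other variables. Thus $\vt^kf(\lambda)$ is the $k$th derivative of $f(\lambda e^\tau)$ at $\tau=0$. To estimate derivatives of order $\le m$ of a composition, one may replace either function by its Taylor polynomial of degree $m$ and use Cauchy's inequalities. In particular,
\begin{equation}\label{conv}
\max_{k\le m}\frac{\|\vt^kf(\lambda)\|}{k!}\quad\text{and}\quad\max_{k\le m}\frac{\|\lambda^kf^{(k)}(\lambda)\|}{k!}\quad\text{agree within a factor }2\cdot3^m .
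\end{equation}

We use three standard facts; see \cite[\S1.3]{H} for the first two and \cite[\S4]{BM} for the third. Let $l_k>0$ be nondecreasing.

(D1) If $\sum1/l_k=\infty$, a smooth function on an interval which is flat at a point and satisfies $|\psi^{(k)}|\le C^{k+1}l_k^k$ for large $k$ is zero.

(D2) If $\sum1/l_k<\infty$, there is a function $\eta\ge0$ with $|\eta^{(k)}|\le C^{k+1}l_1\cdots l_k$ which equals $1$ on a given segment and is supported in a given neighbourhood of it.

(D3) If $M_n/n!$ is logarithmically convex, as it is for a regular weight, the functions on a segment with $|\psi^{(n)}|\le C^{n+1}M_n$ form an algebra $C\{M\}$. This class is stable under composition with analytic functions on either side.

\smallskip

Let $A_0=-\mu\partial_x$, $R_0=(\lambda-A_0)^{-1}$ and $R=(\lambda-A)^{-1}$, with $\Re\lambda>0$. Given a factorization $cK=V_1V_2$ through a Hilbert space $\cE$, put $Q(\lambda)=V_2R_0V_1$. Then $\lambda-A$ is invertible exactly when $I-Q(\lambda)$ is, and
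\begin{equation}\label{res}
R=R_0+R_0V_1(I-Q)^{-1}V_2R_0 .
\end{equation}
In the dissipative case we always take $V_1=V$, $V_2=V^*$. Then $\Re Q\ge0$, and we put
\[
S=(I-Q)(I+Q)^{-1},\qquad\text{so that}\qquad S^{-1}=2(I-Q)^{-1}-I .
\]
By the polar decomposition of $V$, the operator $S(\lambda)$ is the characteristic function of $iA$ at the point $i\lambda$, up to unitary equivalence and an identity summand. A point of $i\R$ near which $S^{-1}$ is unbounded is called a \emph{spectral singularity}. In Theorems \ref{T1} and \ref{T3} the inner factor of $S$ is a finite Blaschke--Potapov product, so this agrees with \cite{R}. Orders are measured by $\|S^{-1}\|$; the ``strict'' order of \cite{R}, which refers to a fixed vector, is not considered.

We need two results on a maximal dissipative operator $D$ with bounded imaginary part, real essential spectrum and a.c.\ selfadjoint part. Let $S$ be its characteristic function and $H_{ac}$ its a.c.\ subspace.

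(F1) (\cite{Na,Pav}; \cite[Lemma 1]{R}.) If $mS^{-1}$ is bounded for a scalar function $m$ which is a Blaschke product times a bounded outer function, then $H_{ac}$ and the root vectors of the nonreal eigenvalues span $H$.

(F2) (\cite[Corollary 2.8]{KNR}; \cite[Lemma 3]{R}.) Let $S$ be norm continuous in the closed half-plane. Suppose that on the boundary $S-I$ is compact and tends to $0$ in norm at infinity. Then $H_{ac}$ is the direct sum of two invariant subspaces at a positive angle. On the first, $D$ has finite spectral multiplicity. On the second, apart from its selfadjoint part, $D$ is similar to multiplication by the independent variable in the direct integral over the boundary of the spectral subspaces of $S^*S$ for $[\beta^2,1)$, with some $\beta\in(0,1)$.

\smallskip

Finally, for scalar or matrix $w\in L^1(0,1)$ and $\Re z>0$ put
\[
E_w(z)=\int_0^1e^{-z/\mu}\,w(\mu)\,\frac{d\mu}{\mu}.
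\]
For $w=1$ this is the exponential integral: $E_1(z)+\ln z$ is entire and $|E_1(z)|\le2/|z|$. Suppose $w$ is $C^1$ on $[0,\delta]$, and write $E_w=w(0)E_1+E_{w-w(0)}$. Then $E_w(z)\to0$ as $z\to\infty$ by the Riemann--Lebesgue lemma, and $E_w(z)=\alpha(w)-w(0)\ln z+o(1)$ as $z\to0$ with a constant $\alpha(w)$. Moreover,
\begin{equation}\label{Ew}
|\alpha(w)|+|E_w(z)|\le C\bigl(1+\ln_+|z|^{-1}\bigr)\bigl(\|w\|_{L^1}+\|w\|_{C^1[0,\delta]}\bigr).
\end{equation}

\section{Quasianalytic operator functions}

\begin{lemma}\label{uniq}
Let $f$ be holomorphic in $U_\rho$ and flat at $0$. Suppose that $|\vt^{2n}f(\lambda)|\le C(\beta_n|\lambda|)^n$ for $n\ge1$, where $\beta_n$ is nondecreasing and $\sum\beta_n^{-1/3}=\infty$. Then $f=0$.
\end{lemma}

\begin{proof}
The function $f(1/\omega)$ and, by Cauchy's inequalities, its derivatives decrease rapidly in the half-plane $\Re\omega\ge\omega_0=1+1/\rho$. Hence
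\[
\chi(X)=\frac1{2\pi i}\int_{\Re\omega=\omega_0}e^{X\omega}f(1/\omega)\,\frac{d\omega}{\omega^2}
\]
is smooth and vanishes for $X\le0$. This transform takes $\vt$ to $\vt-1$, and division by $\lambda$ to $\partial_X$. Therefore $|\partial_X^n(\vt-1)^{2n}\chi|\le Ce^{\omega_0X}\beta_n^n$.

Fix $x_0>0$. Put $\psi(x)=\chi(x^3)$ and $\|u\|_n=\sup_{0<x\le x_0}x^{-3n}|u(x)|$. Since $X^n\partial_X^n=\prod_{j=0}^{n-1}(\vt-j)$, the last estimate becomes
\begin{equation}\label{euler}
\Bigl\|(\vt-3)^{2n}\prod_{j=0}^{n-1}(\vt-3j)\,\psi\Bigr\|_n\le C(27\beta_n)^n .
\end{equation}
For smooth flat $u$ we have $u(x)=\int_0^1t^{-b-1}((\vt-b)u)(tx)\,dt$. So for $a,b\in[0,3n)$,
\[
\|u\|_n\le\frac{\|(\vt-b)u\|_n}{3n-b},\qquad \|(\vt-a)u\|_n\le\frac{6n}{3n-b}\,\|(\vt-b)u\|_n .
\]
Let $n\ge2$. Replace the $3n$ factors in \eqref{euler}, one at a time, by $\vt,\vt-1,\dots,\vt-3n+1$. The total cost is at most $4^{2n}(2n)^n/n!\le(32e)^n$. The new product is $x^{3n}\partial_x^{3n}$, so $|\psi^{(3n)}|\le C^{n+1}\beta_n^n$ on $(-\infty,x_0]$.

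The Landau--Kolmogorov inequality on a half-line, applied to $\psi^{(3n)}$ and its third derivative, gives $|\psi^{(k)}|\le C^{k+1}\beta_{n+1}^{k/3}$ for $3n\le k<3n+3$. By (D1), $\psi=0$ on $(-\infty,x_0]$. As $x_0$ is arbitrary, $\chi=0$, and hence $f=0$.
\end{proof}

Call a nondecreasing sequence $\nu_n\ge1$ \emph{admissible} if $\sum(n^2\nu_n)^{-1/3}=\infty$. By monotonicity, $C\nu_{dn}$ is then admissible for any $C\ge1$ and any integer $d\ge1$.

A holomorphic function $F$ on $U_\rho$ with values in a Banach space is called \emph{tame} if there are vectors $a_j,b_j$ and an admissible sequence $\nu$ such that the remainders
\[
F_n(\lambda)=F(\lambda)-\sum_{j=1}^n(a_j+b_j\ln\lambda)\lambda^j
\]
satisfy, for all $n\ge1$ and $0\le k\le2n$,
\begin{equation}\label{tame}
\|a_n\|+\|b_n\|\le C\nu_n^{n-1},\qquad \|\vt^kF_n(\lambda)\|\le C\,k!\,\nu_n^{n-1}|\lambda|^{n+1/2}.
\end{equation}
Extra factors $C^n$ in \eqref{tame} can be absorbed in $\nu$. Note that $F(\lambda)\to0$ as $\lambda\to0$.

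\begin{proposition}\label{dich}
Let $F$ be tame, let $\Phi$ be a scalar holomorphic function near the origin of the Banach space, and let $f=\Phi\circ F$. Then either $f=0$ near $0$, or $f(\lambda)\lambda^{-p}\ln^{-q}\lambda$ has a finite nonzero limit at $0$ for some integers $p,q\ge0$. If all $b_j$ vanish, then $q=0$.
\end{proposition}

\begin{proof}
Put $P_n(\zeta,\omega)=\sum_{j=1}^n(a_j\zeta+b_j\omega)\zeta^{j-1}$, so that $F=P_n(\lambda,\lambda\ln\lambda)+F_n$. For $j\le n$, the homogeneous term $\pi_j$ of degree $j$ in the Taylor series of $\Phi\circ P_n$ does not depend on $n$. For each fixed $n$,
\[
f(\lambda)=\sum_{j=0}^n\pi_j(1,\ln\lambda)\lambda^j+O(|\lambda|^{n+1/2}).
\]
If some $\pi_j\ne0$, the second alternative holds.

Assume that all $\pi_j$ vanish, so that $f$ is flat. We shall show that in a half-disc independent of $n$
\begin{equation}\label{goal}
|\vt^{2n}f(\lambda)|\le C^{n+1}(2n)!\,\sigma^n,\qquad\text{where }\sigma=\nu_{2n}|\lambda| .
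\end{equation}
Lemma \ref{uniq} with $\beta_n=Cn^2\nu_{2n}$ then gives $f=0$.

Let $\Phi$ be bounded and Lipschitz in a ball of radius $r$. By \eqref{tame} there is $\eps\in(0,1/2]$, independent of $n$, such that $\|P_{2n}\|<r/2$ in the bidisc $|\zeta|\le\eps/\nu_{2n}$, $|\omega|\le\eps$. From now on put
\[
\zeta=\lambda e^\tau,\qquad\omega=\zeta(\ln\lambda+\tau),\qquad|\tau|\le1/2 .
\]
Then $|\zeta|\le2|\lambda|$. Shrink the half-disc so that $|\zeta|,|\omega|\le|\lambda|^{1/2}$ and the quantities $C|\lambda|^{1/2}$ below are less than $r/2$.

\emph{Case $\sigma\le\eps^2$.} The function $\Phi\circ P_{2n}$ is bounded in the bidisc and has no terms of degree $\le2n$. Both $\nu_{2n}|\zeta|$ and $|\omega|$ are at most $\sigma^{1/2}$. The Schwarz lemma gives
\[
|\Phi(P_{2n}(\zeta,\omega))|\le C(\sigma/\eps^2)^n .
\]
Let $T(\tau)$ be the Taylor polynomial of degree $2n$ of $F_{2n}(\lambda e^\tau)$. By \eqref{tame}, $\|T(\tau)\|\le C\sigma^{2n-1}|\lambda|^{3/2}\le C\sigma^n|\lambda|^{1/2}$. Hence $|\Phi(P_{2n}+T)|\le C(\sigma/\eps^2)^n$ for $|\tau|\le1/2$. The derivative of order $2n$ of this function at $\tau=0$ is $\vt^{2n}f(\lambda)$, and \eqref{goal} follows.

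\emph{Case $\sigma>\eps^2$.} For $0\le k\le2n$ let $j=\max(1,\lceil k/2\rceil)$. Then $k\le2j$ and $j-1\le k/2$. We have $\|P_j(\zeta,\omega)\|\le C|\lambda|^{1/2}(1+2\sigma)^{j-1}$. Cauchy's inequalities for $P_j$ and \eqref{tame} for $F_j$ give
\[
\|\vt^kF(\lambda)\|\le C|\lambda|^{1/2}\,k!\,2^k(1+2\sigma)^{k/2}.
\]
So the Taylor polynomial of degree $2n$ of $F(\lambda e^\tau)$ has norm at most $C|\lambda|^{1/2}$ for $|\tau|\le\frac14(1+2\sigma)^{-1/2}$. Composing it with $\Phi$, we get $|\vt^{2n}f(\lambda)|\le C(2n)!\,16^n(1+2\sigma)^n$. Since $\sigma>\eps^2$, this implies \eqref{goal}.
\end{proof}

As in the proof of \cite[Theorem 1]{R}, we now reduce an operator problem to a finite determinant.

\begin{proposition}\label{inv}
Let $Q(\lambda)=a_0+b_0\ln\lambda+F(\lambda)$ be an operator function in a Hilbert space, with $a_0$ compact, $b_0$ of finite rank and $F$ tame. Suppose that $I-Q$ is invertible at points arbitrarily close to $0$. Then it is invertible throughout some $U_\rho$, and there
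\[
1+\|(I-Q(\lambda))^{-1}\|\asymp|\lambda|^{-p}\,\bigl|\ln|\lambda|\bigr|^q
\]
with integers $p\ge0$ and $q$. If $b_j=0$ for all $j\ge0$, then $q=0$. If $(I-Q)^{-1}$ is bounded, it has a norm limit at $0$.
\end{proposition}

\begin{proof}
Choose a finite rank orthogonal projection $P$ with $Pb_0P=b_0$ and $\|a_0-Pa_0P\|<1/2$. Put
\[
\Gamma=Pa_0P+b_0\ln\lambda,\qquad W=(I-a_0+Pa_0P-F)^{-1}.
\]
For small $\lambda$, the operator $W$ is a holomorphic function of $F$, and it has an invertible limit at $0$. Since $I-Q=(I-\Gamma W)W^{-1}$, the operator $I-Q$ is invertible exactly when the determinant $D$ of $I-\Gamma WP$ on $\Ran P$ is nonzero. In that case
\[
(I-Q)^{-1}=W+WYW,\qquad Y=(I-\Gamma WP)^{-1}\Gamma=PYP .
\]
By Cramer's rule, $D$ and the entries of $DY$ are polynomials in $\ln\lambda$ whose coefficients are holomorphic functions of $F$. After multiplication by a power of $\lambda$, they become holomorphic functions of the tame triple $(F,\lambda,\lambda\ln\lambda)$. If all $b_j$ vanish, $F$ alone suffices.

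By assumption $D\not\equiv0$. Proposition \ref{dich} shows that $D$ has no zeros near $0$, and that each nonzero entry of $Y$ is asymptotic to a constant times integer powers of $\lambda$ and $\ln\lambda$. All the assertions follow.
\end{proof}

\section{Transport Operator for Slab: Quasianalytic Case}

\begin{lemma}\label{Qlem}
Let $M$ be a regular weight satisfying \eqref{C}, and let $K\in\cK_M$. There is a factorization $cK=V_1V_2$, with $V_2=V_1^*$ in the dissipative case, such that the following holds.

$\mathrm{(i)}$ $Q(\lambda)$ is compact, and $\|Q(\lambda)\|\to0$ as $|\lambda|\to\infty$, $\Re\lambda>0$.

$\mathrm{(ii)}$ For each $\lambda_0\in i\R$ we have $Q(\lambda_0+\lambda)=a_0+b_0\ln\lambda+F(\lambda)$, with $a_0$ compact, $b_0$ of rank at most one and $F$ tame. If $\lambda_0\ne0$, then $b_j=0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
\emph{Factorization.} Put $M'_n=m_2m_4\cdots m_{2n}$. By logarithmic convexity, $M_{j+k}\le(M_{2j}M_{2k})^{1/2}\le M'_jM'_k$. Let $\cG$ be the Hilbert space of functions with finite norm
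\[
\|g\|_\cG^2=\sum_{n\ge0}\bigl((2C_0)^nM'_n\bigr)^{-2}\|g^{(n)}\|^2_{L^2(\Omega_n)},
\]
and let $J\colon\cG\to L^2(\Omega)$ be the embedding.

The weighted derivatives identify $\cG$ with a closed subspace of $\mathcal L=\bigoplus L^2(\Omega_n)$. By \eqref{class}, the weighted mixed derivatives of $K$ form an element of $\mathcal L\otimes\mathcal L$. It lies in both $\cG\otimes\mathcal L$ and $\mathcal L\otimes\cG$, hence in $\cG\otimes\cG$. Thus $K=JK_0J^*$ with $K_0$ a Hilbert--Schmidt operator in $\cG$. If $K\ge0$ then $K_0\ge0$, because $J^*$ has dense range.

Write $K_0=K_1K_2$ with compact factors and $c=c_1c_2$ with bounded factors, taking square roots in the dissipative case. Let $\Delta\supset\supp c$ be a segment and $\cE=L^2(\Delta;\cG)$. Denote the embedding $\cE\to H$ also by $J$. Set $V_1=Jc_1K_1$ and $V_2=c_2K_2J^*$. Then $Q=c_2K_2\,G\,c_1K_1$ with $G=J^*R_0J$.

The operator $(\lambda+\mu\partial_x)^{-1}$ has kernel $|\mu|^{-1}e^{-\lambda|x-y|/|\mu|}$ on the set $\mu(x-y)>0$ and zero elsewhere. So $G$ has an operator valued kernel $G(\lambda;x-y)$, where for $r>0$
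\begin{equation}\label{G}
\langle G(\lambda;\pm r)f,g\rangle_\cG=E_w(\lambda r),\qquad w(\mu)=f(\pm\mu)\overline{g(\pm\mu)} .
\end{equation}
For unit vectors $f,g\in\cG$, the Sobolev inequality and the Leibniz rule give
\begin{equation}\label{w}
\|w\|_{L^1}\le1,\qquad|w^{(n)}|\le C^{n+1}M'_{n+2}\ \text{ on }[0,\delta].
\end{equation}

\emph{Proof of} (i). By \eqref{Ew} and the Schur test, $G(\lambda)$ is uniformly bounded for $|\lambda|\ge1$. We may therefore approximate $K_1,K_2$ by operators of finite rank. Then $K_2GK_1$ is a finite matrix of scalar integral operators with kernels \eqref{G}. These are Hilbert--Schmidt by \eqref{Ew}, and their Hilbert--Schmidt norms tend to $0$ by dominated convergence.

\emph{Proof of} (ii) \emph{for $\lambda_0=0$.} We first show that $E_w(z)-\alpha(w)+w(0)\ln z$ is tame in $U_\rho$ for every $\rho$, uniformly for $w$ satisfying \eqref{w}.

By (D2), take $\eta$ supported in $(-\delta,\delta)$, equal to $1$ on $[0,\delta/2]$, with $|\eta^{(n)}|\le C^{n+1}n!^2$. The function $E_{(1-\eta)w}$ is entire and bounded on each disc uniformly in $w$. Its Taylor expansion satisfies \eqref{tame} by Cauchy's inequalities.

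The function $v=\eta w$ satisfies the derivative bounds in \eqref{w}. Hence
\begin{equation}\label{v}
\max_{j\le n+2}\|v^{(j)}\|_\infty\le C^{n+1}M'_{n+4}\le C^{n+1}n!^2\,\nu_n^{n-1},\qquad\nu_n=\frac{m_{10n}}{(10n)^2}.
\end{equation}
The sequence $\nu$ is admissible by \eqref{C}. Integration by parts gives $\vt E_v(z)=\int_0^1e^{-z/\mu}v'(\mu)\,d\mu$, and so
\[
\vt^2E_v=-zE_{v'} .
\]
Put $\cI_jf(z)=\int_0^1t^{j-1}f(tz)\,dt$ and $\cT=-z\cI_1^2$. Then
\[
(\vt+j)\cI_j=I,\qquad\vt^2\cT=-z,\qquad\cT^N=(-z)^N\cI_1^2\cdots\cI_N^2 .
\]
The difference $E_v-\cT E_{v'}$ is annihilated by $\vt^2$. Its behaviour at $0$ shows that it equals $\alpha(v)-v(0)\ln z$. By iteration,
\begin{equation}\label{iter}
E_v=\sum_{j=0}^n\cT^j\bigl(\alpha(v^{(j)})-v^{(j)}(0)\ln z\bigr)+\cT^{n+1}E_{v^{(n+1)}} .
\end{equation}
Here $\cT^j1=(-z)^j/j!^2$ and $\cT^j\ln z=(-z)^j\bigl(\ln z-2\sum_{i=1}^j1/i\bigr)/j!^2$. Together with \eqref{Ew} and \eqref{v}, this gives the coefficient bounds in \eqref{tame}.

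For the remainder put $N=n+1$ and use the norm $\|f\|=\sup_{U_\rho}|z|^{1/2}|f(z)|$. In this norm $\|\cI_j\|\le2/j$. For $j\le N$, the operator $(\vt+N)\cI_j=I+(N-j)\cI_j$ has norm at most $2N/j$. Since $\vt^k\cT^N=(-z)^N(\vt+N)^k\cI_1^2\cdots\cI_N^2$, we obtain
\[
|\vt^k\cT^Nf(z)|\le4^NN^kN!^{-2}\,|z|^{n+1/2}\,\|f\|,\qquad k\le2N .
\]
Take $f=E_{v^{(n+1)}}$ and use $N^k\le e^Nk!$, \eqref{Ew} and \eqref{v}. This gives the remainder bound in \eqref{tame}.

All coefficients and remainders are linear in $w$. Substitute $z=\lambda r$ and $\ln z=\ln\lambda+\ln r$ in \eqref{G}, and apply the Schur test. We find that $G(\lambda)=a_0+b_0\ln\lambda+F(\lambda)$, with $F$ tame in every $U_\rho$. The form of $b_0$ is $-\int f(y,0)\,dy\,\overline{\int g(x,0)\,dx}$, so $b_0$ has rank one. The expansion of $Q$ follows. Its constant term is a norm limit of compact operators.

\emph{Proof of} (ii) \emph{for $\lambda_0\ne0$.} Take $\rho>2|\lambda_0|$. The expansion just proved and \eqref{conv} give $\|Q^{(k)}\|\le C^{n+1}k!\,\nu_n^{n-1}$ for $k\le2n$ in a small half-disc centred at $\lambda_0$. So $Q$ is smooth up to the boundary there, and its Taylor coefficients at $\lambda_0$ satisfy \eqref{tame}.

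Let $F_n$ be the remainder after the terms of degree $\le n$. For $k\le2n$,
\[
\|\lambda^kF_n^{(k)}(\lambda)\|\le C^{n+1}k!\,\nu_n^{n-1}|\lambda|^{n+1}.
\]
For $k\le n$ this follows from Taylor's formula, and for $k>n$ from $F_n^{(k)}(\lambda)=Q^{(k)}(\lambda_0+\lambda)$. A second use of \eqref{conv} finishes the proof.
\end{proof}

\begin{theorem}\label{T1}
Let $M$ be a regular weight satisfying \eqref{C}, and let $K\in\cK_M$. The spectrum of $A$ in $\Re\lambda>0$ consists of finitely many eigenvalues of finite algebraic multiplicity, and $\|Z_t\|=O(t^n)$ as $t\to+\infty$ for some $n$. In the dissipative case the following holds as well.

1. There are finitely many spectral singularities $\lambda_j$. Near each of them
\[
\|S^{-1}(\lambda)\|\asymp|\lambda-\lambda_j|^{-p_j}\,\bigl|\ln|\lambda-\lambda_j|\bigr|^{q_j},
\]
with integers $p_j\ge0$ and $q_j$. If $\lambda_j\ne0$, then $q_j=0$.

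2. Let $(p,q)$ be the lexicographically largest pair $(p_j,q_j)$, or $(0,0)$ if there are no singularities. Then $\|Z_t\|\asymp t^p\ln^qt$ for $t\ge2$.

3. $\ker\Pi=H_{ac}(iA)$. The operator $iA$ is similar to the orthogonal sum of an operator in a finite dimensional space, an a.c.\ operator of finite spectral multiplicity, and a selfadjoint operator with Lebesgue spectrum of infinite multiplicity on $\R$.
\end{theorem}

\begin{proof}
By Lemma \ref{Qlem}(i) and the analytic Fredholm theorem, $(I-Q)^{-1}$ is meromorphic in $\Re\lambda>0$ with finite rank principal parts, and is bounded for large $|\lambda|$. By Lemma \ref{Qlem}(ii), Proposition \ref{inv} applies at every point of $i\R$. By compactness there are finitely many poles, and finitely many points of $i\R$ near which $(I-Q)^{-1}$ is unbounded. This proves the first claim and assertion 1. Moreover, with $(p,q)$ the largest pair of exponents given by Proposition \ref{inv},
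\begin{equation}\label{line}
1+\sup_{\Re\lambda=\eps}\|(I-Q(\lambda))^{-1}\|\asymp\omega(1/\eps),\qquad\omega(t)=(2+t)^p\ln^q(2+t),
\end{equation}
for small $\eps>0$.

We have $\int\|R_0(\eps+ik)f\|^2dk=\pi\|f\|^2/\eps$, and likewise for $R_0^*$. By \eqref{res}, the Laplace inversion integral for $\langle(e^{tA}-e^{tA_0})f,g\rangle$ therefore converges absolutely. Move the contour to the line $\Re\lambda=\eps$, to the left of the eigenvalues. This is legitimate because $R_0f\to0$ at infinity in closed vertical strips. The residues add up to $e^{tA}\Pi$, so
\begin{equation}\label{contour}
\langle(Z_t-e^{tA_0})f,g\rangle=\frac1{2\pi i}\int_{\Re\lambda=\eps}e^{\lambda t}\bigl\langle(I-Q)^{-1}V_2R_0f,\,V_1^*R_0^*g\bigr\rangle\,d\lambda .
\end{equation}
With $\eps=1/t$ we get $\|Z_t\|\le Ct\,\omega(t)$ for large $t$.

\emph{Assertion 2.} Estimates of this kind for abstract dissipative operators go back to \cite{NR}; we give a direct proof of the two-sided bound. Let $A_-=A_0-VV^*$ and $R_-=(\lambda-A_-)^{-1}$. The resolvent identity gives
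\[
S=I-2V^*R_-V,\qquad S^{-1}=I+2V^*RV,\qquad R=R_-+2R_-VS^{-1}V^*R_- .
\]
Since $\frac d{dt}\|e^{tA_-}f\|^2=-2\|V^*e^{tA_-}f\|^2$, Plancherel's theorem gives
\[
\int\|V^*R_-(\eps+ik)f\|^2dk\le\pi\|f\|^2,
\]
and likewise for $R_-^*$. Repeating \eqref{contour} with $A_-$ in place of $A_0$, we get
\[
\|Z_t\|\le1+e^{\eps t}\sup_{\Re\lambda=\eps}\|S^{-1}\|.
\]
Hence $\|Z_t\|\le C\omega(t)$ for all $t\ge0$.

For the lower bound let $\Re\lambda=\eps$. We have
\[
\Re\langle(\lambda-A)u,u\rangle=\eps\|u\|^2-\|V^*u\|^2,
\]
and the same for the adjoint. With $u=RVe$ this gives $\|S^{-1}e\|^2=\|e\|^2+4\eps\|RVe\|^2$. For the adjoint, with $u=R^*g$, it gives $\|RV\|^2=\|V^*R^*\|^2\le\eps\|R\|^2+\|R\|$. Therefore
\[
\|S^{-1}\|\le1+2\eps\|R\|.
\]

The norm $\|Z_t\|$ is nondecreasing, since $cK\ge0$, and $\|Z_0\|\ge1$. So we may assume that $\omega$ is unbounded. Now $R=R\Pi+\int_0^\infty e^{-\lambda t}Z_t\,dt$, and $R\Pi$ is bounded near $i\R$. By \eqref{line}, for large $\tau=1/\eps$ and any $N\ge1$,
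\[
C^{-1}\omega(\tau)\le\int_0^\infty e^{-y}\|Z_{y\tau}\|\,dy\le\|Z_{N\tau}\|+C\omega(\tau)\int_N^\infty y^{p+1}e^{-y}\,dy .
\]
Fix $N$ so large that the last term is absorbed on the left. Since $\omega(N\tau)\asymp\omega(\tau)$, assertion 2 follows.

\emph{Assertion 3.} Here we follow \cite{R}. Let $b$ be a finite Blaschke product cancelling the poles of $S^{-1}$, and put
\[
m(\lambda)=b(\lambda)\prod_j\Bigl(\frac{\lambda-\lambda_j}{\lambda+1}\Bigr)^{p_j+1}.
\]
Then $mS^{-1}$ is bounded. Since $H_{ac}\subset\ker\Pi$ and $\Pi$ has finite rank, (F1) gives $H_{ac}=\ker\Pi$.

As $\|(I+Q)^{-1}\|\le1$, Proposition \ref{inv} applied to $-Q$ shows that $S$ is norm continuous up to the boundary. By Lemma \ref{Qlem}(i), (F2) applies. It remains to check that the compact operator
\[
I-S^*S=4(I+Q^*)^{-1}(\Re Q)(I+Q)^{-1}
\]
has infinite rank at each point $ik\ne0$. By Fatou's lemma,
\[
\Re\langle Q(ik)f,f\rangle\ge\frac12\int_\Omega\Bigl|\int_\Delta e^{ikx/\mu}(Vf)(x,\mu)\,dx\Bigr|^2\frac{d\mu}{|\mu|}.
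\]
Take $f=g(x)e$ with $K_0e\ne0$ and $\sqrt c\,g\ne0$. The Fourier transform of $\sqrt c\,g$ has isolated zeros, so the right-hand side is positive. Thus the form is positive definite on a subspace of infinite dimension.
\end{proof}

\section{Infinitely Many Eigenvalues in Non-quasianalytic Case}

In the last two sections $\Delta=[-\frac12,\frac12]$ and $c=\varkappa\mathbf 1_\Delta$. The kernel is $K=\frac12\sum_{i=1}^d\phi_i(\mu)\phi_i(\mu')$ with real even $\phi_i$. Take $\cE=L^2(\Delta;\C^d)$ and $Vf=\sqrt{\varkappa/2}\,\sum f_i(x)\phi_i(\mu)$. Then $Q(\lambda)$ has kernel $\frac\varkappa2E_W(\lambda|x-y|)$, where $W=(\phi_i\phi_j)$.

The odd functions of $x$ reduce $Q$. Denote the restriction of $Q$ to them by $\frac\varkappa2T_W(\lambda)$. Adding a constant to the kernel does not change $T_W$.

Let $Y$ be the operator with kernel $-\ln|x-y|$ on the odd functions in $L^2(\Delta)$. Its eigenfunctions are responsible for first order singularities in the isotropic case \cite{KNR,R}.

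\begin{lemma}\label{Y}
The largest eigenvalue $y_0$ of $Y$ is positive and simple. Let $\varphi$ be a real normalized eigenfunction for it, extended by zero, and let $\gamma(r)=2\int\varphi(x)\varphi(x+r)\,dx$. Then
\[
\iint g(|x-y|)\varphi(x)\varphi(y)\,dx\,dy=\int_0^1g(r)\gamma(r)\,dr
\]
for bounded $g$. Moreover, $\gamma<0$ on $(\frac12,1)$, and $\int_0^1r^n\gamma(r)\,dr<0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
On $(0,\frac12)$ the compact selfadjoint operator $Y$ acts by the positive kernel $\ln\frac{x+y}{|x-y|}$. By the Perron--Frobenius theorem, $y_0$ is positive and simple, and we may take $\varphi>0$ a.e.\ on $(0,\frac12)$. The identity is a change of variables. If $r>\frac12$ and $x,x+r\in\Delta$, then $x<0<x+r$, so $\gamma(r)<0$. Finally,
\[
\int_0^1r^n\gamma\,dr=2\iint_{x,y>0}\bigl(|x-y|^n-(x+y)^n\bigr)\varphi(x)\varphi(y)\,dx\,dy<0 .\qedhere
\]
\end{proof}

The next lemma uses the sine transform in $\sqrt s$, a classical source of functions with vanishing Stieltjes moments.

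\begin{lemma}\label{block}
Let $M$ be a regular weight with $\sum m_n^{-1/3}<\infty$. There is a real function $u\in C\{M\}$ on $[0,\infty)$, flat at $0$ and vanishing for $\mu\ge1$, such that
\[
\Psi(z)=\int_1^\infty e^{-zs}u(1/s)\,ds
\]
is positive for $z>0$, and $z\ln\Psi(z)\to-X$ as $z\downarrow0$ for some $X\in(0,\infty)$.
\end{lemma}

\begin{proof}
Put $l_j=m_{\lceil j/3\rceil}^{1/3}$. Then $\sum1/l_j<\infty$, $l_1\cdots l_{3n}=M_n$ and $l_j\le m_j$. Monotonicity and summability give $l_j\ge j/C$. By (D2) there is a nonzero $f\ge0$ supported in $(1,2)$ with $|f^{(k)}|\le C^{k+1}l_1\cdots l_k$. Put
\[
\psi(s)=\int f(y)\sin(y\sqrt s)\,dy\quad(s\ge0),\qquad\psi(s)=0\quad(s<0),
\]
and $v(\mu)=\psi(1/\mu)$. On the function $\sin(y/\sqrt\mu)$, the operator $\partial_\mu$ acts as $\frac12y\partial_y^3$. Therefore
\[
v^{(n)}(\mu)=(-2)^{-n}\int\bigl((\partial_y^3y)^nf\bigr)\sin(y/\sqrt\mu)\,dy .
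\]
By the Leibniz rule,
\[
(\partial_y^3y)^nf=\sum_{j=0}^nc_{nj}\,y^{n-j}f^{(3n-j)},\qquad0\le c_{nj}\le\binom nj(3n)^j .
\]
Since $l_i\ge2n/C$ for $i>2n$, we have $(3n)^jl_1\cdots l_{3n-j}\le C^nM_n$. Hence $|v^{(n)}|\le C^{n+1}M_n$ on $(0,\infty)$. By the Riemann--Lebesgue lemma, $v^{(n)}(+0)=0$.

Define $u(\mu)=(f*\psi)(1/\mu)$. It vanishes for $\mu\ge1$. Away from $0$ it belongs to $C\{M\}$ by (D3), because $f\in C\{M\}$ and $\psi$ is bounded. For $\mu\le1/4$,
\[
u(\mu)=\int f(\tau)\,v\Bigl(\frac\mu{1-\tau\mu}\Bigr)d\tau .
\]
This is flat at $0$, and belongs to $C\{M\}$ by (D3), whose estimates are uniform in $\tau\in[1,2]$. Finally,
\[
\Psi(z)=\frac{\sqrt\pi}{2z^{3/2}}\int e^{-z\tau}f(\tau)\,d\tau\int y\,e^{-y^2/(4z)}f(y)\,dy,
\]
so the last assertions hold with $X=\frac14(\min\supp f)^2$.
\end{proof}

\begin{theorem}\label{T2}
Let $M$ be a regular weight with $\sum m_n^{-1/3}<\infty$, and let $0<\eps<1$. There is an even real function $\phi\in C\{M\}$ on $[-1,1]$ with $|\phi-1|<\eps$ such that, for $K=\frac12\phi(\mu)\phi(\mu')$ and $c=\frac2{y_0}\mathbf 1_\Delta$, the operator $A$ has a sequence of positive eigenvalues tending to $0$.
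\end{theorem}

\begin{proof}
For real $w\in C[0,1]$ and $\lambda>0$, let $y(\lambda;w)$ be the top of the spectrum of the compact selfadjoint operator $T_w(\lambda)$. It is continuous in both arguments. If $w=\phi^2$ and $y(\lambda;w)=y_0$, then $\lambda$ is an eigenvalue of $A$.

Take $u$ and $\Psi$ from Lemma \ref{block}, and put $h(z)=\int_0^z\Psi$. This function is positive and increasing, and $z\ln h(z)\to-X$ as $z\downarrow0$. Since $-E_w'(z)=\int_1^\infty e^{-zs}w(1/s)\,ds$, we have
\begin{equation}\label{Eu}
E_{u(N\,\cdot)}(z)=\mathrm{const}-h(Nz),\qquad N\ge1 .
\end{equation}

\emph{Removal of the power terms.} For $0\le\sigma\le\frac12$ put $\Gamma(\sigma)=\int_0^\infty e^{\sigma t}\Psi(t)\,dt$. This is finite, and $\Gamma(\sigma)\ge\Gamma(0)>0$. As $z\downarrow0$,
\begin{equation}\label{st}
\int_1^\infty\frac{e^{-zs}u(1/s)}{s-\sigma}\,ds=e^{-\sigma z}\int_z^\infty e^{\sigma t}\Psi(t)\,dt=e^{-\sigma z}\Gamma(\sigma)+O(h(z)),
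\end{equation}
uniformly in $\sigma$. For $N\ge2$ define
\[
v_0(\mu)=u(N\mu)\int_0^1\frac{\mu\,d\tau}{(1-\tau\mu)\,\Gamma(\tau/N)} .
\]
This function is supported in $[0,1/N]$, is flat at $0$, belongs to $C\{M\}$, and is $O(1/N)$ uniformly. Fix $N$ so that $|v_0|<\eps/2$.

By \eqref{st} with $Nz$ in place of $z$ and $\sigma=\tau/N$,
\[
-E_{v_0}'(z)=\int_0^1e^{-z\tau}d\tau+O(h(Nz)).
\]
Add $-E_1'(z)=\int_1^\infty e^{-z\tau}d\tau$ and integrate. This gives
\begin{equation}\label{log}
E_{1+v_0}(z)=-\ln z+\mathrm{const}+O(h(Nz)),\qquad z\downarrow0 .
\end{equation}

\emph{Oscillation.} Fix $N<N_1<N_2<\dots<2N$. For numbers $\eps_j>0$ with $\|u\|_\infty\sum\eps_j<\eps/2$, put
\[
w_n(\mu)=1+v_0(\mu)+\sum_{j=1}^n(-1)^j\eps_j\,u(N_j\mu).
\]
We claim that, for any such choice and any $n\ge1$,
\begin{equation}\label{sign}
(-1)^n\bigl(y(\lambda;w_n)-y_0\bigr)>0\quad\text{for all sufficiently small }\lambda>0 .
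\end{equation}
By \eqref{Eu} and \eqref{log}, $T_{w_n}(\lambda)=Y+D_\lambda$, where $D_\lambda$ has kernel $g(\lambda|x-y|)$ and
\[
g(z)=(-1)^{n+1}\eps_nh(N_nz)(1+o(1)),\qquad z\downarrow0.
\]
Since $y_0$ is simple and isolated,
\[
y(\lambda;w_n)-y_0=\int_0^1g(\lambda r)\gamma(r)\,dr+O(\|D_\lambda\|^2).
\]
Put $X_n=X/N_n$. The error term and the integral over $r\le\frac12$ are at most $\exp(-(2X_n+o(1))/\lambda)$ in modulus. On $(\frac12,1)$ the integrand has the sign $(-1)^n$, by Lemma \ref{Y}. The interval $(\frac34,1)$ alone contributes at least $\exp(-(\frac43X_n+o(1))/\lambda)$ in modulus. This proves \eqref{sign}.

Now choose the parameters inductively. Given $\eps_1,\dots,\eps_n$, pick $\lambda_n<\lambda_{n-1}/2$ at which \eqref{sign} holds. Require the later $\eps_j$ to be so small that the inequality at $\lambda_n$ persists for $w=\lim w_j$. Then $y(\lambda;w)=y_0$ at some point of each interval $(\lambda_{n+1},\lambda_n)$.

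Since the $N_j$ are bounded and $\sum\eps_j<\infty$, the function $w-1$ belongs to $C\{M\}$ and is flat at $0$. Also $|w-1|<\eps$. By (D3), $\phi(\mu)=\sqrt{w(|\mu|)}$ has all the required properties.
\end{proof}

\begin{remark}
The constant function is not an eigenfunction of this kernel. That normalization is imposed in \cite{R}, but plays no part in Theorem \ref{T1}. Conjugation by $\phi$ gives the kernel $\frac12\phi(\mu')^2$, which satisfies it and yields the same eigenvalues, but is not symmetric. We do not know whether an example with both properties exists.
\end{remark}

\section{Singularities in Polynomial Case}

\begin{theorem}\label{T3}
Let $\Sigma\subset i\R$ be finite and nonempty, let $p\ge1$ be an integer, and let $0<\eps<1$. There are $\varkappa,a>0$ and an even real polynomial $\psi$, with $\int_\Omega\psi=0$ and $|\psi|<\eps$ on $\Omega$, such that for
\[
c=\varkappa\mathbf 1_{[-a,a]},\qquad K(\mu,\mu')=\tfrac12\bigl(1+\psi(\mu)\psi(\mu')\bigr)
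\]
we have $\|S^{-1}(\lambda)\|\ge C^{-1}|\lambda-\Lambda|^{-p}$ near each $\Lambda\in\Sigma$. Consequently $\|Z_t\|\ge C^{-1}t^p$.
\end{theorem}

\begin{proof}
We may assume that $\Sigma=\overline\Sigma$ and $0\in\Sigma$. Replacing $c(x)$ by $\delta^{-1}c(x/\delta)$ turns $A$ into an operator unitarily equivalent to $\delta^{-1}A$. So it suffices to produce singularities on $\delta\Sigma$, for some $\delta>0$, with $c=\varkappa\mathbf 1_\Delta$.

\emph{Reduction to finitely many equations.} Fix $b\in(0,\eps/2)$. Let $\mathcal B$ be the affine space of functions $\psi=b+\mu^{2p}g$ with real $g\in C[0,1]$, with the topology given by the uniform norm of $g$. For $\psi\in\mathcal B$, extended evenly, take $(\phi_1,\phi_2)=(1,\psi)$ and write $T(\lambda;\psi)=T_W(\lambda)$.

We have $E_W=W(0)E_1+E_{W-W(0)}$, where $W-W(0)=O(\mu^{2p})$. Constant kernels vanish on odd functions. Hence $T(\lambda;\psi)$ is of class $C^p$ in $\Re\lambda\ge0$, and it depends polynomially on $g$, together with these derivatives. Moreover, $T(0;\psi)=Y\otimes W(0)$. This operator has the simple eigenvalue $\eta_0=(1+b^2)y_0$, with eigenvector $\varphi\otimes e$, where $e=(1,b)/\sqrt{1+b^2}$. Let $\eta(T)$ be the holomorphic continuation of this eigenvalue to nearby operators.

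Let $\cJ$ be the finite dimensional real space of jets of order $p-1$ on $\Sigma$ of functions with $f(\bar\Lambda)=\overline{f(\Lambda)}$ and $f(0)=0$. We seek a zero of the map
\[
\mathcal F_\delta(\psi)=\Bigl(\int_0^1\psi,\ \text{ jet of }\Lambda\mapsto\eta(T(\delta\Lambda;\psi))-\eta_0\Bigr)\in\R\times\cJ .
\]
At such a zero, with $\varkappa=2/\eta_0$, the operator $I-Q(\lambda)$ has an eigenvalue $O(|\lambda-\delta\Lambda|^p)$ near each $\delta\Lambda\in\delta\Sigma$. This gives the required bound on $S^{-1}$.

\emph{A continuous solution.} Choose $\psi_0\in C[0,1]$ with $\psi_0=b$ on $[0,\frac14]$, $|\psi_0|\le b$ and $\int_0^1\psi_0=0$. Let $W_0$ be the corresponding matrix. For real $\chi\in C_c(0,1)$ and $0<\delta<\frac14$, put $\psi_{\delta,\chi}=\psi_0+\delta\chi(\mu/\delta)$. Up to a constant, the kernel of $T(\delta\Lambda;\psi_{\delta,\chi})$ is
\[
-W_0(0)\ln r+\widetilde E(\delta\Lambda r)+\delta E_\chi(\Lambda r)\begin{pmatrix}0&1\\1&2b\end{pmatrix}+\delta^2E_{\chi^2}(\Lambda r)\begin{pmatrix}0&0\\0&1\end{pmatrix}.
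\]
Here $r=|x-y|$, and $\widetilde E(z)=E_{W_0}(z)+W_0(0)\ln z$. The functions $\widetilde E$, $E_\chi$ and $E_{\chi^2}$ are entire. Hence
\[
\Theta(\delta,\chi,\Lambda)=\delta^{-1}\bigl(\eta(T(\delta\Lambda;\psi_{\delta,\chi}))-\eta_0\bigr)
\]
extends analytically to $\delta=0$, for bounded $\Lambda$ and for $\chi$ in a bounded subset of any finite dimensional subspace. First order perturbation theory gives
\[
\Theta(0,\chi,\Lambda)=\alpha\Lambda+2b\int_0^1\chi(\mu)\,\hat\gamma(\Lambda/\mu)\,\frac{d\mu}\mu,\qquad\hat\gamma(z)=\int_0^1e^{-zr}\gamma(r)\,dr,
\]
with a real constant $\alpha$. Note that $\hat\gamma(0)=0$, since $\varphi$ is odd.

The affine map $\chi\mapsto\bigl(\int\chi,\ \text{jet of }\Theta(0,\chi,\cdot)\bigr)$ is onto $\R\times\cJ$. Otherwise there would be a nontrivial relation
\[
\beta\mu+\sum\beta_{\Lambda,k}\,\partial_\Lambda^k\,\hat\gamma(\Lambda/\mu)=0,\qquad0<\mu<1,
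\]
where the sum is over $\Lambda\in\Sigma$ and $0\le k<p$, with $(\Lambda,k)\ne(0,0)$. Expand in powers of $1/\mu$. By Lemma \ref{Y}, all Taylor coefficients of $\hat\gamma$ of degree $n\ge1$ are nonzero. We get $\beta=0$ and $\sum\beta_{\Lambda,k}\partial_\Lambda^k\Lambda^n=0$ for all $n\ge1$. By Hermite interpolation all $\beta_{\Lambda,k}$ vanish, a contradiction.

Restrict $\chi$ to a finite dimensional subspace on which this affine map is bijective. By the implicit function theorem, for small $\delta>0$ the map $\chi\mapsto\bigl(\int\chi,\ \text{jet of }\Theta(\delta,\chi,\cdot)\bigr)$ has a nondegenerate zero $\chi_\delta$, which stays bounded as $\delta\to0$. Fix a small $\delta$ and put $\psi_*=\psi_{\delta,\chi_\delta}$. Then $|\psi_*|<\eps$ and $\mathcal F_\delta(\psi_*)=0$. The map $\mathcal F_\delta$ is $C^1$ near $\psi_*$ in $\mathcal B$, and its derivative at $\psi_*$ is surjective.

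\emph{A polynomial solution.} Polynomials in $\mu^2$ are dense in $C[0,1]$. So the derivative is bijective on some finite dimensional space $\mathcal P$ of even polynomials divisible by $\mu^{2p}$. By the implicit function theorem, for every $\psi\in\mathcal B$ near $\psi_*$ there is a small $\pi\in\mathcal P$ with $\mathcal F_\delta(\psi+\pi)=0$. Taking for $\psi$ an even polynomial, we obtain the required solution.

The bound on $Z_t$ follows from assertion 2 of Theorem \ref{T1}.
\end{proof}

\end{document}
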